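\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\sff}{\mathrm{I\!I}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A diameter bound for stable FBMH]{A diameter bound for stable free boundary minimal hypersurfaces in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong and Wu that the closed unit ball $\B^{n+1}$, $3\leq n\leq5$, contains no complete two-sided stable immersed free boundary minimal hypersurface. The proof uses one eigenfunction and the second variation of one curve. It also gives an intrinsic diameter bound in every smooth bounded convex domain.
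\end{abstract}

\maketitle

\section{Introduction}

A classical way to rule out complete stable minimal hypersurfaces is to bound their diameter. Stability provides a positive supersolution $u$ of the Jacobi equation \cite{FCS}, and one runs the Bonnet--Myers argument in a conformal metric $u^{2k}g$. This method goes back to Schoen and Yau \cite{SY} and Fischer-Colbrie \cite{FC} for surfaces. It was carried to higher dimensions by Shen and Ye \cite{ShenYe}, Elbert, Nelli and Rosenberg \cite{ENR}, and Catino, Mastrolia and Roncoroni \cite{CMR}, among others. In these diameter bounds the necessary positivity comes from the ambient curvature or from a nonzero mean curvature. We show that for a minimal hypersurface in Euclidean space, boundedness of the image can play the same role.

Let $\Omega\subset\R^{n+1}$ be a smooth bounded convex domain, and let $h\geq0$ be the second fundamental form of $\p\Omega$. We consider smooth two-sided minimal immersions
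\[
F:(M^n,\p M)\longrightarrow(\overline\Omega,\p\Omega)
\]
with free boundary, so that the outward conormal $\eta$ of $\p M$ is the outward normal of $\p\Omega$. We write $g$ for the induced metric, $\nu$ for the unit normal and $A$ for the second fundamental form. We take $M$ connected, and call it complete if it is complete as a metric space, boundary included. Closed intrinsic balls are then compact. An open set $U\subset M$ is \emph{stable} if
\begin{equation}\label{eq:stability}
\int_M|\nabla\varphi|^2\geq\int_M|A|^2\varphi^2+\int_{\p M}h(\nu,\nu)\varphi^2
\qquad\text{for all }\varphi\in C_c^\infty(U).
\end{equation}
Here $U$ may meet $\p M$, and $\varphi$ need not vanish there.

For $n=2$, a diameter estimate which applies to the unit ball is due to Carlotto and Franz \cite{CF}. The following theorem was proved by Wu \cite{Wu} for $n=3$ and by Hong and Wu \cite{HW} for $n=4,5$.

\begin{theorem}[\cite{Wu,HW}]\label{thm:main}
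For $3\leq n\leq5$, the closed unit ball $\B^{n+1}$ contains no complete two-sided stable immersed free boundary minimal hypersurface.
\end{theorem}

Hong and Wu obtain almost linear volume growth from an analysis of ends, free boundary $\mu$-bubbles and a spectral volume comparison. Li and Ruan \cite{LR} recently gave a second proof, based on an equilibrium potential, a gradient estimate and a Hardy-type argument. They also cover $\B^7$, and for $3\leq n\leq5$ they prove compactness under finite index in uniformly convex domains. Both proofs use curvature estimates that rest on the stable Bernstein theorems \cite{CL,CLMS,Mazet}.

Our proof needs none of these tools. We deduce Theorem \ref{thm:main} from the following estimate, in which the convexity need not be strict.

\begin{theorem}\label{thm:diameter}
Let $2\leq n\leq5$, and let $\Omega\subset\R^{n+1}$ be a smooth convex domain contained in a ball of radius $r$. Let $M^n$ be a complete two-sided immersed free boundary minimal hypersurface in $\overline\Omega$. If $M$ is stable, then it is compact and
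\[
\diam(M,g)\leq13\pi r.
\]
If $M$ only has finite Morse index, it is still compact.
\end{theorem}

The idea is as follows. A long shortest curve of the metric $u^{9/5}g$ stays away from $\p M$ by convexity. Its second variation contains two terms of favorable sign, which are usually discarded. They control the tangential and normal parts of the curvature of the curve \emph{in $\R^{n+1}$}. Keeping them shows that the curve is almost straight on average, and a long, almost straight curve does not fit in a ball.

The weighted second variation itself is well known. Hong and Wu apply it in \cite[Appendix]{HW} to a curve ending on $\p M$, which bounds the inradius but not the diameter. We compute it in the metric $g$, as Antonelli, Li and Sweeney do in \cite[Section 2]{ALS}. To our knowledge, the new point is to read it as a bound on the Euclidean curvature of the curve. Apart from the Rellich and Arzel\`a--Ascoli theorems, local elliptic regularity and the maximum principle, everything we use is proved below.

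Section \ref{sec:curve} constructs the curve, Section \ref{sec:curvature} estimates its curvature, and Section \ref{sec:proof} proves both theorems.

\section{Conformal Metric and Minimizing Curves}\label{sec:curve}

In Sections \ref{sec:curve} and \ref{sec:curvature}, $M$ is complete, $p\in M\setminus\p M$, and the open intrinsic ball $U=B_R(p)$ is stable.

\subsection{The conformal factor}

\begin{lemma}\label{lem:weight}
There is a smooth function $w$ on $U$ such that
\begin{equation}\label{eq:weight}
-\Delta w\geq\frac9{10}|A|^2+\frac{10}9|\nabla w|^2\quad\text{in }U,
\qquad
\p_\eta w=0\quad\text{on }U\cap\p M.
\end{equation}
\end{lemma}

\begin{proof}
Minimize $\int(|\nabla\varphi|^2-|A|^2\varphi^2)$ subject to $\int\varphi^2=1$ over the closure of $C_c^\infty(U)$ in $W^{1,2}(M)$. The infimum $\lambda$ is nonnegative by \eqref{eq:stability}, since $h\geq0$. As $\overline U$ is compact, Rellich's theorem gives a minimizer $u$, and replacing $u$ by $|u|$ we may assume $u\geq0$. By local regularity for the Neumann problem, $u$ is smooth on $U$, including $U\cap\p M$, and
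\[
-\Delta u=(|A|^2+\lambda)u,\qquad \p_\eta u=0.
\]
Since $U$ is connected, the strong maximum principle and the Hopf lemma give $u>0$ on $U$. Take $w=\frac9{10}\log u$.
\end{proof}

Set $\hat g=e^{2w}g$ on $U$. By the free boundary condition, the second fundamental form of $\p M$ in $(M,g)$ is $\sff=h|_{T\p M}\geq0$. The boundary is also convex for $\hat g$, because
\begin{equation}\label{eq:convex}
\widehat\sff=e^w\bigl(\sff+(\p_\eta w)g\bigr)=e^w\,\sff\geq0.
\end{equation}

\subsection{A minimizing curve in the interior}

The next lemma is a standard property of convex boundaries (compare \cite{Bishop}). We include the proof.

\begin{lemma}\label{lem:interior}
A curve $\gamma:[0,b)\to U$ which starts at $p$ and locally minimizes $\hat g$-length never meets $\p M$. In particular, it is a smooth $\hat g$-geodesic.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by $\hat g$-arclength and suppose that it first meets $\p M$ at time $s_0>0$. On $[0,s_0]$ it is a smooth geodesic; let $v$ be its velocity on arrival. Take Fermi coordinates centered at $\gamma(s_0)$, in which $\hat g$ is Euclidean at the origin and $M$ is the half-space $\{t\geq0\}$. Here $t$ is the $\hat g$-distance to $\p M$, and $dt(v)\leq0$.

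Suppose $dt(v)=0$. By \eqref{eq:convex} we have $\hat\nabla^2t\leq0$ at points of $\p M$, so $\hat\nabla^2t\leq Ct\,\hat g$ nearby. Thus $z(s)=t(\gamma(s_0-s))$ satisfies $z''\leq Cz$ and $z(0)=z'(0)=0$. Integrating twice gives $\max_{[0,\varepsilon]}z\leq C\varepsilon^2\max_{[0,\varepsilon]}z$. This is impossible for small $\varepsilon$, since $z(s)>0$ for $s>0$.

Suppose $dt(v)<0$. Then $\gamma$ has a corner, which we cut. In coordinates, $\gamma(s_0-\varepsilon)=-\varepsilon v+o(\varepsilon)$ and $\gamma(s_0+\varepsilon)=\varepsilon v_\varepsilon$, where $|v_\varepsilon|\leq1+o(1)$ and $dt(v_\varepsilon)\geq0$. The coordinate segment between these points lies in $M$ and has $\hat g$-length $\varepsilon(|v+v_\varepsilon|+o(1))$. Since
\[
|v+v_\varepsilon|^2=2+2|v_\varepsilon|^2-|v-v_\varepsilon|^2\leq4-dt(v)^2+o(1),
\]
this length is less than $2\varepsilon$ for small $\varepsilon$, contradicting minimality.
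\end{proof}

\begin{lemma}\label{lem:curve}
Let $0<L<R$, and suppose that some point of $M$ has $g$-distance greater than $L$ from $p$. Then there is a smooth curve $\gamma:[0,L]\to U\setminus\p M$, parametrized by $g$-arclength, which minimizes $\hat g$-length among nearby curves with the same endpoints.
\end{lemma}

\begin{proof}
Choose $\ell\in(L,R)$ such that $S=\{d_g(p,\cdot)=\ell\}$ is nonempty. The set $\{d_g(p,\cdot)\leq\ell\}\subset U$ is compact. By the Arzel\`a--Ascoli theorem, among curves in this set joining $p$ to $S$ there is one of least $\hat g$-length. Until its endpoint it lies in the open set $B_\ell(p)$, and there it is smooth and disjoint from $\p M$ by Lemma \ref{lem:interior}. Its $g$-length is at least $\ell$, so we may take its initial arc of $g$-length $L$.
\end{proof}

\section{Euclidean Curvature of Minimizing Curves}\label{sec:curvature}

Let $\gamma$ be the curve of Lemma \ref{lem:curve}. From now on all intrinsic quantities refer to $g$. Primes denote derivatives along $\gamma$, and integrals are over $[0,L]$. Put $T=\gamma'$ and $\kappa=\nabla_TT$.

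\begin{lemma}\label{lem:variation}
We have $\nabla w=w'T+\kappa$ along $\gamma$. Moreover, for every smooth $\phi$ with $\phi(0)=\phi(L)=0$,
\begin{equation}\label{eq:second-variation}
\int e^w\phi^2\bigl(\Ric(T,T)-\Delta w+w''\bigr)\leq(n-1)\int e^w(\phi')^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_{n-1}$ be a parallel orthonormal frame of the normal bundle of $\gamma$ in $M$, so that $\nabla_TE_i=-\langle\kappa,E_i\rangle T$. For $E=E_i$, consider the curves $\gamma_\tau(s)=\exp_{\gamma(s)}(\tau\phi E)$, with speed $\sigma=|\gamma_\tau'|$ and $\hat g$-length $\int e^w\sigma$. Denoting $\tau$-derivatives at $\tau=0$ by dots, we have
\begin{align*}
\dot\sigma&=-\phi\langle\kappa,E\rangle,&
\ddot\sigma&=(\phi')^2-\phi^2\sec(T,E),\\
\dot w&=\phi\langle\nabla w,E\rangle,&
\ddot w&=\phi^2\,\nabla^2w(E,E).
\end{align*}
The first variation $\int e^w(\dot w+\dot\sigma)$ vanishes for all $\phi$ and $i$. Hence $\kappa$ is the component of $\nabla w$ orthogonal to $T$, and $\dot w=-\dot\sigma$. The second variation is then
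\begin{align*}
0&\leq\int e^w\bigl(\ddot\sigma+\ddot w+\dot w^2+2\dot w\dot\sigma\bigr)\\
&=\int e^w\Bigl((\phi')^2+\phi^2\bigl(\nabla^2w(E,E)-\sec(T,E)-\langle\kappa,E\rangle^2\bigr)\Bigr).
\end{align*}
Sum over $i$ and use $w''=\nabla^2w(T,T)+\langle\nabla w,\kappa\rangle=\nabla^2w(T,T)+|\kappa|^2$.
\end{proof}

The following estimate is the main step.

\begin{proposition}\label{prop:straight}
Let $2\leq n\leq5$ and $c=F\circ\gamma:[0,L]\to\R^{n+1}$. For every smooth $f$ with $f(0)=f(L)=0$,
\begin{equation}\label{eq:straight}
\int f^2|c''|^2\leq104\int(f')^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $\phi=e^{-w/2}f$ in \eqref{eq:second-variation}. Using $n-1\leq4$ and $-\int f^2w''=2\int ff'w'$, we get
\begin{align}
\int f^2\bigl(\Ric(T,T)-\Delta w\bigr)
&\leq\int\bigl((2f'-fw')^2+2ff'w'\bigr)\notag\\
&=\int\bigl(4(f')^2-2ff'w'+f^2(w')^2\bigr)\notag\\
&\leq13\int(f')^2+\frac{10}9\int f^2(w')^2,\label{eq:upper}
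\end{align}
where the last step uses $2|ab|\leq9a^2+\frac19b^2$.

We now bound the left side from below. Since $A$ is trace-free, each of its eigenvalues $\mu$ satisfies $\mu^2\leq(n-1)(|A|^2-\mu^2)$. Together with the Gauss equation, this gives
\[
\Ric(T,T)=-|AT|^2,\qquad |AT|^2\leq\frac{n-1}n|A|^2\leq\frac45|A|^2.
\]
Splitting $c''$ into its parts tangent and normal to $M$, we also have
\[
|c''|^2=|\kappa|^2+A(T,T)^2\leq|\kappa|^2+|AT|^2.
\]
By \eqref{eq:weight} and $|\nabla w|^2=(w')^2+|\kappa|^2$, it follows that
\begin{align*}
\Ric(T,T)-\Delta w
&\geq\Bigl(\frac9{10}\cdot\frac54-1\Bigr)|AT|^2+\frac{10}9|\kappa|^2+\frac{10}9(w')^2\\
&\geq\frac18|c''|^2+\frac{10}9(w')^2.
\end{align*}
When this is inserted in \eqref{eq:upper}, the terms in $(w')^2$ cancel and \eqref{eq:straight} remains.
\end{proof}

\section{Diameter Bound and Proof of the Main Theorem}\label{sec:proof}

\begin{proposition}\label{prop:radius}
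Let $n$, $\Omega$, $r$ and $M$ be as in Theorem \ref{thm:diameter}, and let $p\in M\setminus\p M$. If $B_R(p)$ is stable for some $R>13\pi r$, then every point of $M$ is within distance $13\pi r$ of $p$.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{lem:curve} applies with some $L>13\pi r$. After a translation, the curve $c=F\circ\gamma$ satisfies $|c|\leq r$ and $|c'|=1$. Let $f(s)=\sin(\pi s/L)$, and write $\|\cdot\|$ for the norm of $L^2(0,L)$. Integration by parts and \eqref{eq:straight} give
\begin{align*}
\|f\|^2=\int f^2\langle c',c'\rangle
&=-\int f^2\langle c,c''\rangle-2\int ff'\langle c,c'\rangle\\
&\leq r\|f\|\bigl(\|fc''\|+2\|f'\|\bigr)
\leq\bigl(\sqrt{104}+2\bigr)\,r\,\|f\|\,\|f'\|.
\end{align*}
Since $\|f'\|=\frac\pi L\|f\|$ and $\sqrt{104}<11$, we obtain $L<13\pi r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diameter}]
If $M$ is stable, Proposition \ref{prop:radius} applies at every interior point. Interior points are dense, so $\diam(M,g)\leq13\pi r$, and $M$ is compact by completeness.

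For the last assertion, suppose that $M$ is noncompact, hence unbounded. Then it contains infinitely many disjoint balls of radius $14\pi r$ centered at interior points. By Proposition \ref{prop:radius}, each of them supports a function violating \eqref{eq:stability}. So the index is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:diameter}, such a hypersurface $M$ is compact. Its boundary is nonempty, because $\Delta|F|^2=2n>0$. On the unit sphere $h(\nu,\nu)=1$, so taking $\varphi\equiv1$ in \eqref{eq:stability} gives $0\geq\operatorname{Vol}(\p M)>0$, a contradiction.
\end{proof}

\begin{remark}
With $w=k\log u$, the proof of Proposition \ref{prop:straight} works whenever $\frac{n-1}n<k<\frac4{n-1}$. This is the interior of the range used in \cite[Appendix]{HW}, and $k=\frac9{10}$ belongs to it for all $2\leq n\leq5$. The range is empty for $n\geq6$, so our argument does not recover the result of \cite{LR} in $\B^7$.
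\end{remark}

\end{document}
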